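# Subgroups of type $\mathcal F_k$ in products of $r$ free groups admit a uniform polynomial isoperimetric function if and only if $r\le 2k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $k\geq 2$ and $r\geq 2k+1$ we construct coabelian subgroups of type $\mathcal F_k$ in one fixed product of $r$ free groups whose Dehn functions are bounded below by polynomials of arbitrarily large degree. The number of factors is optimal: there is an absolute constant $p$ such that every subgroup of type $\mathcal F_k$ in a product of at most $2k$ free groups has Dehn function at most $n^p$.

## 1. Introduction

The structure of a subgroup of a direct product of free groups (an SPF group) is closely tied to its finiteness properties. Finitely presented SPF groups are virtually built from fibre products over nilpotent groups [BHMS]. The nilpotency class is bounded in terms of the number of factors, and the bound improves with the finiteness properties [Koc, Ku]. It is natural to ask whether the same two parameters control the Dehn function.

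The Stallings–Bieri groups have quadratic Dehn functions [DERY, CF]. Dison found an SPF group with a cubic lower bound [Di2] and asked whether a single polynomial bounds the Dehn functions of all finitely presented SPF groups [Di1]. Llosa Isenrich and Tessera [LT] showed that there is no such polynomial: for $r\geq3$ they produced a finitely presented subgroup of $F_2^{\times r}$ with Dehn function $\succcurlyeq n^r$. In their examples both the number of factors and the conilpotency class grow with the exponent.

Later work gave uniform bounds in special cases. Kropholler and Llosa Isenrich [KL] computed the Dehn functions of many coabelian subgroups. Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini proved that Dison's example has quartic Dehn function [A2], and that subgroups of type $\mathcal F_{r-1}$ in products of $r\geq3$ free groups have Dehn function $\preccurlyeq n^9$ [A1]. They posed the following problem.

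**Question 1** ([A1]). Given $r$ and $k$, is there a polynomial bounding the Dehn functions of all subgroups of type $\mathcal F_k$ in products of $r$ free groups?

We answer it for all $r$ and all $k\geq 2$.

**Theorem 1.1.** *Let $k\geq2$ and $r\geq 2k+1$. There is $a=a(r)\geq 2$ such that for every $s\geq1$ there is an epimorphism $F_a^{\times r}\to\mathbb Z^{(r-k)a}$ whose kernel $G$ is of type $\mathcal F_k$ and satisfies $\delta_G(n)\succcurlyeq n^s$. The same holds if the factors $F_a$ are replaced by any hyperbolic groups with first Betti number at least $a$.*

Since $F_a$ has finite index in $F_2$, all these kernels lie in $F_2^{\times r}$. Thus the exponent $r$ in the theorem of [LT] can be replaced by an arbitrary one, using groups that are virtually coabelian of fixed corank and of type $\mathcal F_k$ for every $k<r/2$. In particular there is no uniform polynomial bound in conilpotency class one, which answers [LT, Question 4] in the form in which it is restated in [A1].

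**Theorem 1.2.** *There is an absolute constant $p$ such that, for $k\geq2$ and $r\le2k$, every subgroup $G$ of type $\mathcal F_k$ in a product of $r$ free groups satisfies $\delta_G(n)\preccurlyeq n^p$.*

**Corollary 1.3.** *For $k\geq 2$, Question 1 has a positive answer if and only if $r\le2k$.*

The proof of Theorem 1.1 compares the area of a filling with its width. The induction on scales is in the spirit of the work of Guth [Gu] and Papasoglu [Pa] on Uryson width. For Theorem 1.2 we push a filling from the ambient product into the subgroup, as in [Di1, A1]. The pushing uses shifted grids and maps to trees, which are borrowed from the work of Kolmogorov and Arnold on superpositions [Kol, Ar]. One step is modelled on the 1-2-3 Theorem [BBMS].

Our constant $p$ is very large, while [A2] shows only that $p\geq4$ is necessary. Also, our lower bound uses the planarity of fillings. This leaves two questions.

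**Question 2.** What is the optimal exponent in Theorem 1.2?

**Question 3.** Does Theorem 1.1 hold for homological Dehn functions?

## 2. Background

A group is of type $\mathcal F_k$ if it has a classifying space with finite $k$-skeleton. The Dehn function $\delta_G(n)$ of a finitely presented group is the maximal area of a null-homotopic word of length at most $n$. We write $f\preccurlyeq g$ if $f(n)\le Cg(Cn)+Cn+C$ for some $C$.

A subgroup $G\le\Gamma_1\times\dots\times\Gamma_r$ is *subdirect* if it surjects onto each factor, and *full* if it meets each factor non-trivially. It *virtually surjects to $k$-tuples* if its image in any product of at most $k$ factors has finite index.

**Theorem 2.1.** *Let $k\geq2$ and $G\le\Gamma=\Gamma_1\times\dots\times\Gamma_r$.*

1. [Ku, Corollary 6.5] *If the $\Gamma_i$ are of type $\mathcal F_k$, and $G$ contains $[\Gamma,\Gamma]$ and virtually surjects to $k$-tuples, then $G$ is of type $\mathcal F_k$.*
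2. [Koc, Theorem 11] *If the $\Gamma_i$ are finitely generated non-abelian free groups and $G$ is full, subdirect and of type $\mathcal F_k$, then $G$ virtually surjects to $k$-tuples.*
3. [Ku, §3.1] *If $G$ is subdirect and virtually surjects to $k$-tuples, then each $\Gamma_i/(G\cap\Gamma_i)$ is virtually nilpotent of class at most $\lceil\frac{r-1}{k-1}\rceil-1$.*

A *disc* $D$ is a simplicial complex homeomorphic to a closed $2$-disc, and $|D|$ is its number of triangles. Paths are edge paths, and inclusions between paths refer to their vertex sets. A *quadrilateral* $Q$ is a disc whose boundary is divided by four distinct vertices into consecutive closed arcs $L,T,R,B$. The sides of $Q'$ are called $L',T',R',B'$. A quadrilateral *in* $D$ is one that is a subcomplex of $D$.

We use three standard facts, which also hold with $(L,R)$ and $(T,B)$ exchanged.

**(P1)** (Hex lemma.) Any set of vertices of $Q$ contains a $T$–$B$ path, or its complement contains an $L$–$R$ path.

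**(P2)** Let $g$ be a function on the vertices that changes by at most $1$ along edges, with $g<c-1$ on $L$ and $g>c+1$ on $R$. By (P1) there is a $T$–$B$ path on which $|g-c|\le1$. A shortest such path is a *crosscut*, that is, it divides $Q$ into two quadrilaterals.

**(P3)** Let $\gamma_1,\dots,\gamma_4$ be paths in a disc such that cyclically consecutive ones meet and opposite ones are disjoint. Then the disc contains a quadrilateral whose sides lie in $\gamma_1,\dots,\gamma_4$. Indeed, a shortest closed path running successively in these four sets is simple.

Finally, given subspaces $U_1,\dots,U_m$ of a finite-dimensional normed space, there is $C$ such that
$$\operatorname{dist}\Big(v,\bigcap U_i\Big)\le C\max_i\operatorname{dist}(v,U_i)\quad\text{for all }v.\tag{2.1}$$

## 3. Small width or large area

Let $V=V_1\oplus\dots\oplus V_r$ with $V_j=\mathbb R^a$, equipped with the maximum norm and the projections $\pi_j$. For a subspace $U\le V$ and $S\subset\{1,\dots,r\}$ put
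$$K_S(U)=\{w\in U\mid \pi_jw=0\text{ for all }j\in S\},$$
$$C_S(U)=\{w\in U\mid \pi_lw\in\pi_lK_S(U)\text{ for all }l\notin S\}.$$

**Definition 3.1.** A subspace $W_0\le V$ is *rigid* if the following hold.

**(R1)** $K_S(W_0)=0$ whenever $|S|\geq r/2$.

**(R2)** For every non-zero subspace $U\le W_0$ there are an index $j$ and a linear form $f$ factoring through $\pi_j$ such that $f(U)\neq0$, but $f(C_S(U))=0$ for all $S\ni j$ with $|S|\le r/2$.

For a subspace $W\le V$, a *$W$-disc* is a disc $D$ with maps $u:D^{(0)}\to W$ and $h_1,\dots,h_r:D^{(0)}\to\mathbb Z$ such that:

- $u$ and the $h_j$ change by at most $1$ along edges;
- $\pi_ju$ varies by at most $1$ along any path on which $h_j$ is constant.

The *diameter* of a path means the diameter of its image under $u$. For a quadrilateral $Q$ in $D$, let $\rho_Q(X,Y)$ be the least diameter of a path in $Q$ from $X$ to $Y$. On vertices this is a pseudometric, and it can only increase when $Q$ is made smaller. Define $\rho_Q^U$ in the same way, measuring diameters in $V/U$.

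The *width* of $Q$ is $\min\{\rho_Q(L,R),\rho_Q(T,B)\}$. Let $\mu(d)\in[1,\infty]$ be the least value of $|Q|$ among quadrilaterals in $D$ of width at least $d$.

**Proposition 3.2.** *Let $W_0$ be rigid and $s\geq1$. There are $\varepsilon,d_0>0$ such that, if $\operatorname{dist}(w,W_0)\le\varepsilon|w|$ for all $w\in W$, then every $W$-disc satisfies $\mu(d)\geq(d/d_0)^s$ for all $d>0$.*

The proof needs three lemmas about a quadrilateral $Q$ in a $W$-disc.

**Lemma 3.3.** *Let $M\geq1$ be an integer and $t\geq6$. Let $g$ change by at most $1$ along edges, with $g\le c$ on $T$ and $g\geq c+2Mt$ on $B$. Then there is a quadrilateral $Q'$ in $Q$ such that:*

- *$|Q'|\le|Q|/M$, $L'\subset L$ and $R'\subset R$;*
- *$g(T')$ and $g(B')$ lie in two subintervals of $[c,c+2Mt]$ at distance at least $t$;*
- *every $T$–$B$ path in $Q$ contains a $T'$–$B'$ path in $Q'$.*

*Proof.* For $0\le i\le M$, (P2) gives a crosscut from $L$ to $R$ on which $g$ is within $1$ of $c+2+i(t+2)$. These crosscuts are disjoint. Take the smallest of the $M$ quadrilaterals between adjacent ones. ∎

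Suppose now that
$$d\geq6,\qquad |Q|<\mu(d),\qquad\rho_Q(L,R)\geq d.\tag{3.1}$$
A *rung* is a $T$–$B$ path of diameter less than $d$. Rungs exist by the definition of $\mu$. Let $X(Q)\subset V$ be the set of values of $u$ on all rungs.

**Lemma 3.4.** *Assume (3.1).*

1. *For every $T$–$B$ path $\gamma$ and every $1$-Lipschitz $g:V\to\mathbb R$ we have $\min_{X(Q)}g\le\max_{u(\gamma)}g+2d$.*
2. *For every $U\le V$, the diameter of $X(Q)$ in $V/U$ is at least $\frac12\rho_Q^U(L,R)-2d$.*

*Proof.* (1) Write $g$ for $g\circ u$ and normalise $\max_\gamma g=0$. Suppose that $g>2d$ on all rungs. Consider the quadrilaterals $Q'$ in $Q$ with $L'\subset\gamma$, $T'\subset T$, $B'\subset B$ and $g\geq d$ on $R'$. They exist by (P3), applied to $\gamma$, $T$, a rung and $B$. Choose one with $|Q'|$ minimal.

Then $Q'$ satisfies (3.1), so it has a rung, which is also a rung of $Q$. By (P3) there is a quadrilateral $Q''$ in $Q'$ with sides in $L'$, $T'$, this rung and $B'$. By (P2) it has a crosscut on which $|g-3d/2|\le1$. The part of $Q''$ between $L''$ and this crosscut contradicts minimality.

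(2) Fix $x\in X(Q)$ and put $g(v)=-\operatorname{dist}(v-x,U)$. Every $L$–$R$ path has a vertex with $g\le-\frac12\rho^U_Q(L,R)$. By (P1) this inequality holds along some $T$–$B$ path. Now apply (1). ∎

**Lemma 3.5.** *Assume (3.1). If $h_j$ is not constant on any $T$–$B$ path, then $\pi_jX(Q)$ has diameter at most $3d$.*

*Proof.* Collapse each connected component of each level set of $h_j$ in $Q$ to a vertex, and join two such vertices if the components are adjacent. This defines a surjective simplicial map from $Q$ to a graph, with connected vertex preimages. It is surjective on fundamental groups, so the graph is a tree.

By assumption the images of $T$ and $B$ are disjoint subtrees. Hence a single component meets every $T$–$B$ path, and in particular every rung. On this component $\pi_ju$ varies by at most $1$. ∎

*Proof of Proposition 3.2.* Suppose that for every $n$ the statement fails with $\varepsilon=1/n$ and $d_0=n$, in a disc $D_n$. The inequality is trivial for $d\le n$. So we can choose $\Delta_n>n$ at which it fails, while it holds for all $d\le\Delta_n/2$. Replace $D_n$ by a smallest quadrilateral of width at least $\Delta_n$, and divide $u$ by $\Delta_n$. In the new units $D_n$ has width at least $1$, and
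$$|D_n|<d^{-s}\mu(d)\qquad\text{for }0<d\le1/2.\tag{3.2}$$
The lemmas now apply to any fixed $d,t>0$ once $n$ is large.

Fix a non-principal ultrafilter on $\mathbb N$. For the rest of the proof, a quadrilateral means a sequence of quadrilaterals in the $D_n$, and assertions about it are meant for almost all $n$. The numbers $d,t,\eta$ never depend on $n$.

Call a subspace $U\le V$ *dominant* if, for every quadrilateral $Q$ and every $\eta>0$,
$$\rho_Q(T,B)\geq\eta\quad\Longrightarrow\quad\rho_Q^U(L,R)<\eta.$$
The zero subspace is not dominant, because $D_n$ has width at least $1$.

On the other hand, $W_0$ is dominant. To see this, assume $\eta\le1/2$, put $M=\lceil\eta^{-s}\rceil$, and let $\rho_Q(T,B)\geq\eta$. If $\rho_Q(L,R)\geq2M\eta$, then Lemma 3.3, applied to $\rho_Q(L,\cdot)$ with the roles of the sides exchanged, gives a quadrilateral of width at least $\eta$ with fewer than $\mu(\eta)$ triangles. This is impossible. Hence $\rho_Q(L,R)<2M\eta$, and so $\rho^{W_0}_Q(L,R)\le2M\eta/n<\eta$.

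Let $U\le W_0$ be dominant of least dimension. Then $U\neq0$. Choose $j$ and $f$ as in (R2), with $f$ of norm $1$.

Call $Q$ *$d$-thin* if $|Q|<\mu(d)$, $\rho_Q(L,R)\geq d$, and $\rho_Q(T,B)\geq t$ for some $t>0$. Call $Q$ *admissible* if, for some $\eta>0$, we have $\rho_Q(L,R)\geq\eta$ and the values of $f\circ u$ on $T$ and on $B$ lie in intervals at distance at least $3\eta$.

**Claim 1.** *If $Q$ is $d$-thin, then $X(Q)$ has diameter at most $3d$ in $V/U$.*

Otherwise two rungs are at distance at least $d$ in $V/U$. Applying (P3) to them and to $T,B$ gives a quadrilateral $Q'$ with $\rho^U_{Q'}(L',R')\geq d$ and $\rho_{Q'}(T',B')\geq t$. This contradicts the dominance of $U$.

**Claim 2.** *There is an admissible quadrilateral.*

The subspace $U'=U\cap\ker f$ is not dominant. So there are $Q$ and $\eta$ with $\rho_Q(T,B)\geq\eta$ and $\rho_Q^{U'}(L,R)\geq\eta$. Let $d>0$ be small. By (3.2) and Lemma 3.3, applied to $\rho_Q(T,\cdot)$, we may assume that $Q$ is $d$-thin and still satisfies $\rho_Q^{U'}(L,R)\geq\eta$.

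By Lemma 3.4(2), there are $x,x'\in X(Q)$ with $\operatorname{dist}(x-x',U')\geq\eta/2-2d$. By Claim 1, $\operatorname{dist}(x-x',U)\le3d$. If $d$ is small enough, (2.1) gives $|f(x-x')|\geq3d$. So the values of $f\circ u$ on the two corresponding rungs lie in intervals at distance at least $d$. Apply (P3) to these rungs and to $T,B$, and rename the sides. This proves the claim.

For an admissible $Q$, let $S(Q)$ be the set of indices $l$ such that $h_l$ is not constant on any $T$–$B$ path. It contains $j$, because $\pi_ju$ varies by at most $1/\Delta_n$ along paths on which $h_j$ is constant. Choose an admissible $Q$ for which $S=S(Q)$ is minimal. Say $f\circ u\le c$ on $T$ and $f\circ u\geq c+3\eta$ on $B$.

Let $d>0$ be small. Apply Lemma 3.3 to $f\circ u$ with $M=\lceil d^{-s}\rceil$, once in the interval $[c,c+\eta]$ and once in $[c+2\eta,c+3\eta]$. We obtain admissible $d$-thin quadrilaterals $Q_1,Q_2$. Every $T$–$B$ path of $Q$ crosses both of them. Therefore $S(Q_i)\subset S$, and minimality gives $S(Q_i)=S$. Choose $x_i\in X(Q_i)$. Then
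$$|f(x_1-x_2)|\geq\eta-2d.\tag{3.3}$$

From now on, implied constants depend only on $U$, $S$ and $f$. By Claim 1, Lemma 3.5 and (2.1),
$$\operatorname{dist}(x-x',K_S(U))=O(d)\qquad\text{for all }x,x'\in X(Q_i).\tag{3.4}$$
By Lemma 3.4(2), the diameter of $X(Q_i)$ is at least $\eta/2-2d$. For small $d$ this forces $K_S(U)\neq0$. Hence $|S|<r/2$ by (R1), and $f(C_S(U))=0$ by (R2).

We now show that $x_1-x_2$ is close to $C_S(U)$. By dominance, with the roles of the sides exchanged, $Q$ has a $T$–$B$ path of diameter less than $d$ in $V/U$. Let $y$ be a value of $u$ on it. By Lemma 3.4(1), each $X(Q_i)$ contains a point within $3d$ of $y+U$. Together with Claim 1 this gives
$$\operatorname{dist}(x_1-x_2,U)\le12d.$$

Next let $l\notin S$. Then $Q$ has a $T$–$B$ path on which $h_l$ is constant. Let $y_l$ be a value of $\pi_lu$ on it. By Lemma 3.4(1), each $X(Q_i)$ contains a point whose $l$-th component is within $3d$ of $y_l$. Together with (3.4) this gives
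$$\operatorname{dist}\big(\pi_l(x_1-x_2),\pi_lK_S(U)\big)=O(d).$$

By (2.1), $x_1-x_2$ is therefore within $O(d)$ of $C_S(U)$. So $f(x_1-x_2)=O(d)$, which contradicts (3.3) for small $d$. ∎

## 4. Proof of Theorem 1.1

We first construct rigid subspaces of almost half the ambient dimension. The inductive step is a terminated convolution, as used in coding theory.

**Lemma 4.1.** *For all integers $r,N\geq1$ there are $a\geq2$ and a rigid subspace $W_0\le V=(\mathbb R^a)^r$ with*
$$\frac{\dim W_0}{\dim V}=\frac12\Big(\frac N{N+1}\Big)^{r-1}.$$

*Proof.* For $r=1$ take a line in $\mathbb R^2$.

Let $r\geq2$. For each $i$, let $W^{(i)}\le V^{(i)}$ be a copy of the example with $r-1$ components, indexed by $\{1,\dots,r\}\setminus\{i\}$. Put $W'=\bigoplus_iW^{(i)}$ and $V'=\bigoplus_iV^{(i)}$, with components $V'_j=\bigoplus_{i\neq j}V_j^{(i)}$. These components have equal dimensions, and the ratio of dimensions is unchanged.

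Since $\dim W'\le\frac12\dim V'$, a generic linear map $\psi:W'\to V'$ remains injective after projection to any set of at least $r/2$ components. Let $V=(V')^{N+1}$, with components $V_j=(V'_j)^{N+1}$, and put
$$W_0=\big\{(w_1,\;w_2+\psi w_1,\;\dots,\;w_N+\psi w_{N-1},\;\psi w_N)\;\big|\;w_1,\dots,w_N\in W'\big\}.$$
This subspace has the stated dimension. The first non-zero entry of a non-zero vector of $W_0$ lies in $W'$, and its last non-zero entry lies in $\psi(W')$. The second fact gives (R1).

Let $0\neq U\le W_0$. The first entry that does not vanish identically on $U$ defines a map $U\to W'$. Composing with the projection to a suitable $W^{(i)}$ gives a non-zero map $q:U\to W^{(i)}$. It acts separately on each component, so
$$q(C_S(U))\subset C_{S\setminus\{i\}}(q(U)).$$
Choose $j$ and $f$ for $q(U)$ as in (R2). Then $f\circ q$ is non-zero on $U$ and depends only on the $j$-th component. It vanishes on $C_S(U)$ if $j\in S$ and $|S|\le(r-1)/2$.

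The only remaining case is $|S|=r/2$. Here (R1) gives $K_S(U)=0$, and therefore $C_S(U)=K_{S^c}(U)=0$. ∎

*Proof of Theorem 1.1.* Lemma 4.1 with $N=r^2$ gives a rigid subspace $W_0\le(\mathbb R^a)^r$ with $\dim W_0\geq(r-1)a/2\geq ka$. Fix $\sigma>6$ and apply Proposition 3.2 with exponent $\sigma$.

In the Grassmannian of $ka$-dimensional subspaces, those projecting isomorphically onto every sum of $k$ components form a dense open set. We can thus choose a rational subspace $W$ in this set which is close enough to a subspace of $W_0$ for Proposition 3.2 to apply.

Let $\Gamma_1,\dots,\Gamma_r$ be hyperbolic groups with epimorphisms onto $\mathbb Z^a$. Let $\alpha:\prod\Gamma_j\to\mathbb Z^{ra}$ be the product map, and put $G=\alpha^{-1}(W)$. This is the kernel of an epimorphism onto $\mathbb Z^{(r-k)a}$. It virtually surjects to $k$-tuples, so it is of type $\mathcal F_k$ by Theorem 2.1(1).

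*The loops.* Choose $g,h\in G$ with $\alpha(g),\alpha(h)$ linearly independent. Write $[g,h]=c_1\cdots c_r$ with $c_j\in[\Gamma_j,\Gamma_j]\le G$. The commutator $[g^n,h^n]$ is a product of $n^2$ conjugates of $[g,h]$ by words of length at most $2n$ in $g,h$. Replacing $[g,h]$ by $c_j$ in this product gives a word $Y_j$ that represents the $j$-th component of $[g^n,h^n]$. It has length $O(n^3)$, and $|\alpha|=O(n)$ on its prefixes.

Since $\dim W>a$, there is $t_j\in G$ with trivial $j$-th component and $\alpha(t_j)\neq0$. After inverting $t_j$ if necessary, the ray $\mathbb R_{\geq0}\alpha(t_j)$ misses the segment $\alpha(h)+[0,1]\alpha(g)$. For a large fixed integer $K$, consider the null-homotopic word
$$w_n=\underbrace{\prod_{j=1}^r\big(t_j^{Kn}Y_j^{-1}t_j^{-Kn}\big)\,g^n}_{B}\;\underbrace{h^n}_{R}\;\underbrace{g^{-n}}_{T}\;\underbrace{h^{-n}}_{L}.$$
It has length $O(n^3)$. Under $\alpha$, the sides $L,T,R$ follow three sides of a parallelogram of size comparable to $n$. The side $B$ follows the fourth side and the chosen rays, apart from excursions of size $O(n)$ at the points $Kn\alpha(t_j)$. So the images of opposite sides are at distance at least $cn$, for some $c>0$ and all large $n$.

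*Their area.* Thicken and subdivide a minimal van Kampen diagram for $w_n$. This gives a disc $D$ with $|D|=O(\operatorname{Area}(w_n)+n^3)$ and a map $x=(x_j):D^{(0)}\to G$. The boundary traces out $w_n$, and adjacent vertices are mapped a bounded distance apart. Choose generating sets of the $\Gamma_j$, independent of $n$, for which each $x_j$ moves by at most $1$ along edges. Let $h_j$ be the word length of $x_j$.

A path of length $\ell$ on a sphere in a $\delta$-hyperbolic Cayley graph has endpoints at distance $d=O(1+\log\ell)$. Indeed, the midpoint of a geodesic between the endpoints lies at least $d/2-2\delta$ inside the sphere, by thinness of triangles. It also lies within $\delta\log_2\ell+1$ of the path [BH, Proposition III.H.1.6].

Consequently, for a constant $C$, the maps $u=\alpha\circ x/(C\log|D|)$ and $h_j$ make $D$ a $W$-disc. It is a quadrilateral of width at least $cn/(C\log|D|)$. Proposition 3.2 gives
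$$|D|(\log|D|)^\sigma\geq c'n^\sigma,$$
so $|D|\geq c''n^{\sigma/2}$. Since $\sigma>6$ and $w_n$ has length $O(n^3)$, it follows that $\delta_G(n)\succcurlyeq n^{\sigma/6}$. As $\sigma$ was arbitrary, the theorem follows. ∎

## 5. Proof of Theorem 1.2

In this section, constants implied by $O(\cdot)$ may depend on the groups and linear data involved, but not on the loop being filled. All exponents will be absolute. A map $x$ from $\mathbb R^2$ to a metric space is *coarsely $N$-Lipschitz* if $d(x(p),x(q))=O(N|p-q|+1)$.

For a finite-dimensional normed space $E$, let $\mathcal T(E)$ be the free product of all real lines through $0$ in $E$. Write $[v]$ for the letter given by $v\in E$, and $\phi:\mathcal T(E)\to E$ for the sum of the letters. Defining the length of a reduced word as the sum of the norms of its letters makes $\mathcal T(E)$ a real tree. A linear map induces a homomorphism of these trees, with Lipschitz constant at most its norm.

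We will construct corrections to a filling in these trees, and transfer them to the group by the next lemma.

**Lemma 5.1.** *Let $H$ be a subgroup of a finitely generated group $\Gamma$, and let $\phi:H\to E$ be a homomorphism whose image spans $E$. Let $x:\mathbb R^2\to\Gamma$ be coarsely $N$-Lipschitz. Let $y:\mathbb R^2\to\mathcal T(E)$ be $O(N')$-Lipschitz, where $N'\geq N$, and suppose the components of $\{y\neq1\}$ have diameter $O(1/N)$.*

*Then there are a bounded map $b:\mathbb R^2\to\Gamma$ and a map $c:\mathbb R^2\to H$, both trivial where $y$ is, such that $xbc$ is coarsely $N'$-Lipschitz and $\phi c=\phi y+O(1)$.*

*Proof.* Choose elements of $H$ mapping to a basis of $E$. Given $z\in\mathcal T(E)$, consider the points at integer distance from $1$ on the geodesic $[1,z]$. Round their $\phi$-values to the lattice generated by this basis. Lift the successive differences to $H$ by a fixed rule, and let $\tau(z)$ be the product of the lifts. Then $\tau(1)=1$ and $\phi\tau=\phi+O(1)$. Since $\mathcal T(E)$ is a tree, $d(\tau z,\tau z')=O(d(z,z')+1)$.

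Put $c=\tau y$. In each component of $\{y\neq1\}$ choose a point $o$, and put $b(p)=x(p)^{-1}x(o)$ on that component. There $xbc=x(o)\tau(y)$, which is coarsely $N'$-Lipschitz. If two points at distance at most $1/N'$ do not lie in a common component, then $y$ is within $O(1)$ of $1$ at both. So $xbc$ is within $O(1)$ of $x$ at both. ∎

### 5.1. Models

Let $\lambda_1,\dots,\lambda_4$ be real numbers with $|\lambda_i-i|\le1/10$. Let $A$ be an endomorphism of a finite-dimensional vector space $Y$ that has no $\lambda_i$ as an eigenvalue. The associated *model* is
$$\widehat E=Y^5\big/\{(\xi+\lambda_1\zeta,\dots,\xi+\lambda_4\zeta,\;\xi+A\zeta)\mid\xi,\zeta\in Y\},$$
together with the images $\widehat E_1,\dots,\widehat E_5$ of the five summands. Any three of the $\widehat E_i$ span $\widehat E$, because the subspace we divide by surjects onto any two summands. A model is *primary* if $Y$ is complex and $A$ has a single eigenvalue.

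**Lemma 5.2.** *Let $E_1,\dots,E_5$ be subspaces of a finite-dimensional real space $E$. Suppose that for each $i\le4$ there is a set $I\supset\{i,5\}$ with $\sum_{j\in I}E_j=\sum_{j\notin I}E_j=E$. Then there are a model $\widehat E$ and a linear map $\pi:\widehat E\to E$ with $\pi\widehat E_i\subset E_i$ for all $i$ and $\pi\widehat E_5=E_5$.*

*Proof.* For $\ell_1,\dots,\ell_5\in\mathbb R^2$ consider the map
$$\bigoplus E_j\to\mathbb R^2\otimes E,\qquad(x_j)\mapsto\sum\ell_j\otimes x_j.$$
It is onto if $\ell_j=(0,1)$ for $j\in I$ and $\ell_j=(1,0)$ otherwise. Surjectivity is a Zariski open condition. So for generic $\ell_1,\dots,\ell_4$ the map is onto for each of the five choices $\ell_5\in\{(0,1),\ell_1,\dots,\ell_4\}$. Rescaling the $\ell_j$ does not affect this, so we may take $\ell_i=(1,\lambda_i)$ with $|\lambda_i-i|\le1/10$.

Let $Y$ consist of those $x\in E_1\oplus\dots\oplus E_4$ for which both $a(x)=\sum x_i$ and $b(x)=\sum\lambda_ix_i$ lie in $E_5$. The five surjectivity statements imply that $a$ and each $b-\lambda_ia$ map $Y$ onto $E_5$.

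Two surjections $Y\to E_5$ differ by an automorphism of $Y$. Hence, for each $i$, the affine space $\{A\mid aA=b\}$ contains an operator with $A-\lambda_i$ invertible. A generic $A$ in this space has this property for all $i$. The map
$$(\xi^1,\dots,\xi^5)\mapsto\xi^1_1+\xi^2_2+\xi^3_3+\xi^4_4-a(\xi^5)$$
on $Y^5$ descends to the required map $\pi$. ∎

### 5.2. Corrections in a primary model

For $1\le i\le5$, the *$i$-th grid* is the set of points of $\mathbb R^2$ with a coordinate in $i/5+\mathbb Z$. Every point is within $1/12$ of at most two grids. An *$i$-weight* is a $\mathbb Z^2$-periodic real Lipschitz function vanishing within distance $1/24$ of the $i$-th grid. A partition of unity gives the following fact.

**(W)** Suppose that real vectors $w_i$, indexed by a subset of $\{1,\dots,5\}$, span a space even after any two of them are deleted. Then every vector of that space equals $\sum\theta_i(p)w_i$ for all $p$, for suitable $i$-weights $\theta_i$.

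A *move* in a model assigns to each $i\le5$ a grid, a weight $\theta_i$ for that grid, and a linear map $B_i:\widehat E\to\widehat E_i$. Different indices may use the same grid. Its *error operator* is $M(p)=\mathrm{id}-\sum\theta_i(p)B_i$.

**Lemma 5.3.** *There is an absolute constant $\gamma>0$ such that every primary model has a norm, a number $\Lambda\geq2$ and three moves with*
$$\|B_i\|\le\Lambda,\qquad\|M_3(p'')M_2(p')M_1(p)\|\le\Lambda^{-\gamma}\quad\text{for all }p,p',p''.$$
*The weights and their Lipschitz constants are bounded by an absolute constant.*

*Proof.* Let $\lambda_5$ be the eigenvalue of $A$. After conjugation, $A$ is as close as we like to $\lambda_5\,\mathrm{id}$. The model is then an arbitrarily small perturbation of a sum of copies of the model with $Y=\mathbb C$. So it suffices to treat $Y=\mathbb C$, with a Hermitian norm and strict inequalities.

Put $v_i=(1,\lambda_i,\lambda_i^2)$. By Lagrange interpolation, the map $(\xi_i)\mapsto\sum_i\xi_iv_i/\prod_{j\neq i}(\lambda_i-\lambda_j)$ identifies $\widehat E$ with $\mathbb C^3$ and $\widehat E_i$ with $\mathbb Cv_i$. We use the standard norm on $\mathbb C^3$. All implied constants in this proof are absolute.

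Suppose first that $\lambda_5$ is close to one of $\lambda_1,\dots,\lambda_4$, say $\sigma=|\lambda_5-\lambda_1|$ is small. Let $\chi_1,\chi_2,\chi_3$ be the basis dual to $v_1,v_2,v_3$, and put $v'=(0,1,2\lambda_1)$. Modulo $v_1$, the real vectors $v',v_2,v_3,v_4$ are pairwise independent. For $m=2,3$, fact (W) gives weights with
$$\theta_1v'+\theta_2v_2+\theta_3v_3+\theta_4v_4\equiv v_m\pmod{v_1}.$$
Let the index $5$ use the first grid and the weight $\theta_1$, and put
$$B_1=-\frac{\chi_mv_1}{\lambda_5-\lambda_1},\qquad B_5=\frac{\chi_mv_5}{\lambda_5-\lambda_1},\qquad B_i=\chi_mv_i\quad(i=2,3,4).$$
We have $B_1+B_5=\chi_mv'+O(\sigma)$. So these two moves have bounded error operators, and their product is within $O(\sigma)$ of a map into $\mathbb Cv_1$.

For the third move take weights with $\theta_1+\theta_2+\theta_5=1$, and let the indices $3,4$ use the second grid and the weight $\theta_2$. Choose the maps so that $B_1=B_2+B_3+B_4=\chi_1v_1$ and $B_5=\chi_1v_5$. Then $M_3=\mathrm{id}-\chi_1v_1+O(\sigma)$.

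The product of the three error operators is thus $O(\sigma)$, while all $B_i$ are $O(1/\sigma)$. If $\sigma$ is below an absolute constant, we can take $\Lambda$ to be a constant multiple of $1/\sigma$ and $\gamma=1/2$.

In the remaining case, $\lambda_5$ lies in a compact part of the Riemann sphere away from $\lambda_1,\dots,\lambda_4$. Hence any three of the lines $\widehat E_i$ span $\mathbb C^3$ uniformly. Let $B_i$ be one fifth of the orthogonal projection onto $\widehat E_i$. Let $0\le\theta_i\le1$ be an $i$-weight that equals $1$ at distance at least $1/12$ from its grid. At each point at least three weights equal $1$, so $\|M(p)\|\le1-c$ for an absolute $c>0$. Use this move three times, with $\Lambda=2$. ∎

For a tuple $y=(y_i)$ we write $\phi y=\sum\phi y_i$.

**Lemma 5.4.** *There is an absolute constant $p_0$ with the following property. Let $\widehat E$ be primary and $N\geq2$, and let $e:\mathbb R^2\to\widehat E$ be $N$-Lipschitz with $|e|\le N$. Then there are $O(N^{p_0})$-Lipschitz maps $y_i:\mathbb R^2\to\mathcal T(\widehat E_i)$ with $|e-\phi y|\le1$. Each set $\{y_i\neq1\}$ lies within $1/N$ of the support of $e$, and its components have diameter at most $1/N$.*

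*Proof.* We start from $y=1$ and reduce the error $\epsilon=e-\phi y$ by applying moves. Below, $C$ denotes absolute constants.

A move is applied at scale $\mu$ as follows. For each $i$, dilate the grid assigned to $i$ by $\mu$, and consider each closed square of it that meets the support of $\epsilon$. Its *core* is the set of points at distance at least $\mu/24$ from its boundary. Let $\beta$ be a $C$-Lipschitz self-map of the square that fixes the boundary and sends the core to the centre $o$. On this square, replace $y_i$ by
$$y_i'(p)=y_i(\beta(p))\cdot\big[\theta_i(p/\mu)\,B_i\epsilon(o)\big].$$
The first factor is constant on the core, and the second is trivial off it. Hence, if $e$ and the $y_i$ are $\ell$-Lipschitz, then
$$\operatorname{Lip}(y'_i)\le C\ell+C\Lambda\|\epsilon\|_\infty/\mu,\qquad|\epsilon'(p)-M(p/\mu)\epsilon(p)|\le C\Lambda\ell\mu.\tag{5.1}$$

Fix a large absolute constant $\kappa$, and for $m\geq0$ put
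$$b_m=N\Lambda^{-\gamma\lfloor m/3\rfloor/2},\qquad\ell_m=N^2\Lambda^{2\kappa m},\qquad\mu_m=\Lambda^{-\kappa}b_m/\ell_m.$$
Apply the three moves of Lemma 5.3 cyclically, using scale $\mu_m$ at step $m$. We claim that before step $m$ the $y_i$ are $\ell_m$-Lipschitz, and that $|\epsilon|\le b_m$ if $3$ divides $m$.

Indeed, by (5.1) the error stays below $(C\Lambda)^3b_m$ during a cycle. Each step then multiplies the Lipschitz bound by at most $C+(C\Lambda)^4\Lambda^\kappa\le\Lambda^{2\kappa}$. At the end of the cycle the error is at most
$$\big(\Lambda^{-\gamma}+3(C\Lambda)^3\Lambda^{-\kappa}\big)b_m\le\Lambda^{-\gamma/2}b_m.$$
Since $\Lambda\geq2$, these inequalities hold for an absolute $\kappa$.

We stop at the first $m$ with $b_m\le1$. Then $\ell_m\le\Lambda^{6\kappa}N^{2+12\kappa/\gamma}$, which gives $p_0$.

Step $m$ only changes points within $2\mu_m$ of the current support of $\epsilon$, and $3\sum\mu_m\le1/N$. This proves the assertion about the support.

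Finally, after step $m$ the set $\{y_i\neq1\}$ is covered by sets of diameter at most $3(\mu_0+\dots+\mu_m)$ at mutual distance at least $\mu_m/24$. This follows by induction, using $\mu_m\le\mu_{m-1}/100$: enlarge each old set by the new squares meeting it, and add the cores of all other squares. This bounds the components. ∎

### 5.3. Separating the primary summands

A general model can have arbitrarily many primary summands, and treating them one after another would make the exponent grow. The next lemma lets us treat them in separate parts of the plane.

**Lemma 5.5.** *Let $\widehat E=\bigoplus_\nu\widehat E^\nu$ be a finite sum of models and let $\hat e\in\widehat E$. There are doubly periodic Lipschitz maps $z_i:\mathbb R^2\to\mathcal T(\widehat E_i)$ such that:*

- *the components of $\{z_i\neq1\}$ have bounded diameter;*
- *every point has a neighbourhood on which $\hat e-\phi z$ takes values in a sum of at most four of the $\widehat E^\nu$.*

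*Proof.* For a set $I$ of summands, let $P_i^I\le\mathcal T(\widehat E_i)$ be the free product of the $\mathcal T(\widehat E_i^\nu)$ with $\nu\in I$. Put $P^I=\prod_iP_i^I$. Let $K_i^I\le P^I$ consist of the elements of $\ker\phi$ with trivial $i$-th coordinate. We omit $I$ when it contains all summands. An element of $K_i^J$ with $|J|\le2$ is called a *letter of colour $i$ involving $J$*.

**Claim 3.** *The group $K_i^I$ is generated by letters of colour $i$ involving subsets of $I$.*

Let $H$ be the subgroup they generate, and let $j\neq i$. In each $\widehat E^\nu$, the three subspaces with indices other than $i,j$ span. Therefore $K_i^{\{\nu\}}$ projects onto $P_j^{\{\nu\}}$, and $H$ projects onto $P_j^I$.

The group $P_j^I\cap\ker\phi$ is normally generated by elements involving at most two summands. These are letters of colour $i$, so this group lies in $H$. Modulo these four groups, $K_i^I$ is the direct sum of the images of the $K_i^{\{\nu\}}$. This proves the claim.

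Let $\widetilde K$ be the abstract group generated by all letters. Its relators are the words that are trivial in $P$ and involve at most four summands in total.

**Claim 4.** *For every $i$, each word that is trivial in $P$ is equal in $\widetilde K$ to a word of colour $i$.*

By Claim 3 with $|I|\le4$, the letters of colour $i$ generate a normal subgroup $\widetilde K_i$ of $\widetilde K$. Any letter has the same $i$-th coordinate as a word in letters that each involve just one of its summands. It differs from this word by a letter of colour $i$. Thus $\widetilde K/\widetilde K_i$ is generated by the letters involving a single summand.

For fixed $\nu$, a word in such letters with trivial $i$-th coordinate equals a letter of colour $i$. So these letters generate a copy of $P_i^{\{\nu\}}$ in the quotient. The quotient is generated by these copies and maps onto their free product $P_i$. This map is therefore an isomorphism, and the claim follows.

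Now subdivide $[1,5]^2$ into unit squares, and give colour $i$ to the horizontal and the vertical line at position $i$. Label the vertex $(i,j)$ by an element of $P\cap\phi^{-1}(\hat e)$ with trivial $i$-th and $j$-th coordinates. By Claim 3, we can label each edge by a word of its colour that joins the labels of its endpoints.

Go through each row of squares from left to right. By Claim 4 we can change the word on the right edge of the current square, keeping its colour and its value in $P$, so that the boundary word becomes trivial in $\widetilde K$.

Fill each square with a van Kampen diagram over $\widetilde K$, drawn with disjoint discs for the relators and disjoint bands for the letters. Map the complementary regions to the corresponding points of $\phi^{-1}(\hat e)$. Map each band to a geodesic in $P$ representing its letter. Fill each disc by geodesic coning in the relevant coset of $P^I$, where $|I|\le4$.

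This defines a Lipschitz map $z:[1,5]^2\to P$ that has the second property, and $z_i=1$ on the lines of colour $i$. Extend it to the plane by reflections. The reflected lines of colour $i$ cut the plane into bounded rectangles, which gives the first property. ∎

**Proposition 5.6.** *There is an absolute constant $p_1$ with the following property. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_5$ be finitely generated, and let $\phi:\Gamma\to E$ be a homomorphism such that the spans $E_i$ of the $\phi(\Gamma_i)$ satisfy the hypothesis of Lemma 5.2. Let $x:\mathbb R^2\to\Gamma$ be coarsely $N$-Lipschitz. Let $e:\mathbb R^2\to E_5$ be $O(N)$-Lipschitz and supported in a disc of radius $O(1)$ about the origin.*

*Then there is a coarsely $N^{p_1}$-Lipschitz map $x'$, equal to $x$ outside such a disc, with $\phi x'=\phi x+e+O(1)$.*

*Proof.* Complexify the model of Lemma 5.2, compose $\pi$ with the real part, and decompose into primary summands. After repeating or discarding summands, we have $\pi:\bigoplus\widehat E^\nu\to E$ and vectors $\hat e^\nu\in\widehat E^\nu$ whose images form a basis of a subspace containing $E_5$. Write $e=\sum t_\nu\,\pi\hat e^\nu$. The functions $t_\nu$ are $O(N)$-Lipschitz and of size $O(N)$. Let $\pi_p$ be the linear map that equals $t_\nu(p)\pi$ on $\widehat E^\nu$.

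Take $z$ from Lemma 5.5 for $\hat e=\sum\hat e^\nu$. In each component of $\{p\mid z_i(Np)\neq1\}$ choose a point $o$, and put $y_i(p)=\pi_o(z_i(Np))$ on that component. Put $y_i=1$ elsewhere. The maps $y_i$ are $O(N^2)$-Lipschitz. Since $\|\pi_p-\pi_o\|=O(1)$ on each component,
$$e-\phi y=\sum_\nu\pi e^\nu+O(1),$$
where $e^\nu(p)$ is $t_\nu(p)$ times the $\nu$-th component of $\hat e-\phi z(Np)$. Lemma 5.1, applied in each factor, adds $\phi y+O(1)$ to $\phi x$ and leaves a coarsely $N^2$-Lipschitz map. It remains to add the functions $\pi e^\nu$.

Tile the plane by squares of side $c/N$. For small $c>0$, each concentric doubled square meets the supports of at most four $e^\nu$. Cut the $e^\nu$ into $O(N^2)$-Lipschitz pieces using a partition of unity subordinate to the doubled squares. Colouring the squares periodically with nine colours divides the pieces into $36$ families. Within each family, the supports are at mutual distance at least $c/N$.

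We treat one family at a time. Suppose the current map is coarsely $N_1$-Lipschitz, where $N_1$ is at least a large constant times $N^2$. Apply Lemma 5.4 with parameter $N_1$ to each piece of the family, and compose with $\pi$. The resulting maps have disjoint supports, so they combine to $O(N_1^{p_0})$-Lipschitz maps into the $\mathcal T(E_i)$. Lemma 5.1 then adds the whole family, up to $O(1)$, and leaves a coarsely $N_1^{p_0}$-Lipschitz map. So we can take $p_1=2p_0^{36}$. ∎

### 5.4. Filling loops

*Proof of Theorem 1.2.* Replace the factors by the projections of $G$, and successively discard factors that meet $G$ trivially. Then $G$ is full and subdirect. If $m$ factors are cyclic, then $G$ is commensurable to $\mathbb Z^m\times G'$, where $G'$ is its projection to the other factors. The group $G'$ is again full, subdirect and of type $\mathcal F_k$, and $\delta_G\preccurlyeq n^2+\delta_{G'}$. So we may assume that no factor is cyclic.

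By Theorem 2.1(2), $G$ virtually surjects to $k$-tuples. Add trivial factors, so that the ambient group is $\Gamma=F^{(1)}\times\dots\times F^{(2k)}$. Since $2k-1\le3(k-1)$, Theorem 2.1(3) lets us pass to finite index subgroups of the factors so that
$$[\Gamma,[\Gamma,\Gamma]]\le G.$$

Put $G_1=G[\Gamma,\Gamma]$, and consider the natural map $\phi:\Gamma\to E=(\Gamma/G_1)\otimes\mathbb R$. The images of any $k$ factors span $E$, because $G$ virtually surjects onto the other $k$.

Take a loop of length $n$ in $G$, parametrised by the unit circle. Extend it radially to the exterior, and by geodesic coning in the product of trees to the interior. This gives a coarsely $n$-Lipschitz map $x:\mathbb R^2\to\Gamma$.

*Pushing into $G_1$.* Let $m=\lfloor k/2\rfloor$. Group the factors into five blocks of sizes
$$m,\quad m,\quad k-m,\quad k-2m,\quad m.$$
The fifth block together with any other block is contained in a union of blocks of total size $k$. So the hypothesis of Lemma 5.2 holds.

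Since $3m\geq k$, there are three such groupings whose fifth blocks together span $E$. Up to $O(1)$, we can write $-\phi x$ as a sum of three $O(n)$-Lipschitz functions with bounded support, taking values in these three spans. Apply Proposition 5.6 three times. We obtain a coarsely $N$-Lipschitz map $x$, with $N=n^{p_1^3}$, such that $\phi x$ is bounded. After a bounded change, $x$ takes values in $G_1$.

*Pushing into $G$.* The subgroup $G$ is normal in $G_1$ with finitely generated abelian quotient. Let $\psi:G_1\to Z=(G_1/G)\otimes\mathbb R$ be the natural map. Its restriction to $[\Gamma,\Gamma]$ is invariant under conjugation by $\Gamma$.

For each $i$, the image of $H_i=[F^{(i)},F^{(i)}]$ spans $Z$. To see this, let $j\neq i$ and $a,b\in F^{(j)}$. Split the remaining factors into two sets of size $k-1$. For some $q\geq1$ there are $g,g'\in G$ with $j$-th coordinates $a^q,b^q$, such that $g$ is trivial on the first set and $g'$ on the second. Then $[g,g']\in[a^q,b^q]H_i$, so $q^2\psi([a,b])\in\psi(H_i)$.

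Choose $i$-weights with $\theta_1+\theta_2+\theta_3=1$. For $i=1,2,3$, on each square of the $i$-th grid dilated by $1/N$, with centre $o$, put
$$y_i(p)=\big[-\theta_i(Np)\,\psi(x(o))\big]\in\mathcal T(Z).$$
These maps are $O(N^2)$-Lipschitz, and $\phi y=-\psi x+O(1)$. Lemma 5.1, applied to $H_i\le F^{(i)}$ and $\psi$, gives a coarsely $N^2$-Lipschitz map $xbc$. The element $xbcb^{-1}$ lies in $G_1$ and has bounded image under $\psi$. Hence $xbc$ stays within bounded distance of $G$.

*Counting.* After a bounded change we have a coarsely $N^2$-Lipschitz map into $\Gamma$ with values in $G$. Outside a square of side $O(1)$ it is still the radial extension of our loop. Subdivide this square into $O(N^4)$ squares of side $1/N^2$. Balls in $\Gamma$ are finite, so adjacent vertices are mapped a bounded distance apart in $G$ as well. The loop therefore has area $O(N^4)$ in $G$, and the theorem holds with $p=4p_1^3$. ∎

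## References

[Ar] V. I. Arnold, *On functions of three variables*, Dokl. Akad. Nauk SSSR **114** (1957), 679–681.

[A1] D. Ascari, F. Bertolotti, G. Italiano, C. Llosa Isenrich and M. Migliorini, *Dehn functions of subgroups of products of free groups. Part I: Uniform upper bounds*, arXiv:2406.19860.

[A2] D. Ascari, F. Bertolotti, G. Italiano, C. Llosa Isenrich and M. Migliorini, *Dehn functions of subgroups of products of free groups. Part II: Precise computations*, arXiv:2502.03180.

[BBMS] G. Baumslag, M. R. Bridson, C. F. Miller III and H. Short, *Fibre products, non-positive curvature, and decision problems*, Comment. Math. Helv. **75** (2000), 457–477.

[BH] M. R. Bridson and A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[BHMS] M. R. Bridson, J. Howie, C. F. Miller III and H. Short, *On the finite presentation of subdirect products and the nature of residually free groups*, Amer. J. Math. **135** (2013), 891–933.

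[CF] W. Carter and M. Forester, *The Dehn functions of Stallings–Bieri groups*, Math. Ann. **368** (2017), 671–683.

[Di1] W. Dison, *Isoperimetric functions for subdirect products and Bestvina–Brady groups*, Ph.D. thesis, Imperial College London, 2008.

[Di2] W. Dison, *A subgroup of a direct product of free groups whose Dehn function has a cubic lower bound*, J. Group Theory **12** (2009), 783–793.

[DERY] W. Dison, M. Elder, T. R. Riley and R. Young, *The Dehn function of Stallings' group*, Geom. Funct. Anal. **19** (2009), 406–422.

[Gu] L. Guth, *Volumes of balls in Riemannian manifolds and Uryson width*, J. Topol. Anal. **9** (2017), 195–219.

[Koc] D. H. Kochloukova, *On subdirect products of type $\mathrm{FP}_m$ of limit groups*, J. Group Theory **13** (2010), 1–19.

[Kol] A. N. Kolmogorov, *On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition*, Dokl. Akad. Nauk SSSR **114** (1957), 953–956.

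[KL] R. Kropholler and C. Llosa Isenrich, *Dehn functions of coabelian subgroups of direct products of groups*, J. Lond. Math. Soc., doi:10.1112/jlms.12682.

[Ku] B. Kuckuck, *Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture*, Q. J. Math. **65** (2014), 1293–1318. Numbering as in arXiv:1107.2590.

[LT] C. Llosa Isenrich and R. Tessera, *Residually free groups do not admit a uniform polynomial isoperimetric function*, arXiv:1810.00903.

[Pa] P. Papasoglu, *Uryson width and volume*, Geom. Funct. Anal. **30** (2020), 574–587.
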